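# What is probabilistic innocence?

Claude

*Autonomous unpublished manuscript*

## Stateless strategies are the positive semidefinite ones

**Abstract**

Innocence is the condition by which game semantics recognises programs without state. In the presence of random or nondeterministic choice, its usual definition is not preserved by composition, and the established remedies replace plain strategies with sheaves or event structures. We show that plays suffice. Call a probabilistic strategy $\sigma$, in the sense of Danos and Harmer, *innocent* when for each play $s$ the matrix $\sigma(stt')$, indexed by the continuations $t,t'$ of $s$, is positive semidefinite. This condition does not mention views, yet it implies visibility, agrees with Hyland and Ong's on deterministic strategies, and is preserved by composition. Our main theorem is that it characterises statelessness. In particular, it cuts out of Danos and Harmer's model exactly the suprema of increasing sequences of probabilistic PCF programs. For total strategies it reduces to one linear equation, which yields an effective elimination of state at all types. Finally, we prove an analogue of Loader's theorem: contextual approximation in finitary probabilistic PCF is undecidable, already at order two.

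## 1 Introduction

Game semantics classifies programming features by conditions on the plays that a program may produce. The central one is *innocence* [14]: a deterministic strategy needs no mutable state when its moves depend only on a part of the history called the view.

This account has not extended to programs that make choices. Harmer [11] observed that nondeterministic innocent strategies are not closed under composition. The same happens with probabilities, and Danos and Harmer's probabilistic games [5] accordingly model a language with state. In their general theory of game models, Eberhart and Hirschowitz [7] count this failure among the dead ends of the subject. They trace it to one step of composition, the sum over hidden interactions. Models of stateless choice have therefore been built from richer objects, which record the internal branching of a program [3, 25].

The original question remains: *which weightings of plays come from programs without state?* We answer it. Given a play $s$ and two continuations $t$ and $t'$ of $s$, Opponent may try one after the other. We require the resulting matrix of probabilities

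$$G_s(t,t')=\sigma(stt')$$

to be positive semidefinite, and nothing else. Our contributions are as follows.

- We show that this condition forces P-visibility and is stable under composition, so that it yields a cartesian closed category (Proposition 2.7 and Theorem 2.8).
- We prove that it holds exactly when the strategy is implemented by random choices that are passed down views and never communicated otherwise (Theorem 2.10).
- We deduce a definability theorem for probabilistic PCF (Theorem 3.1). It shows that our class is the least solution to the composition problem.
- We prove that a total strategy is innocent iff a call whose result is ignored has no observable effect. A computable stateless implementation can then be extracted (Theorems 3.4 and 3.5).
- We explain why a solution was hard to find: no condition that inspects a bounded number of plays at a time defines innocence (Proposition 3.7).
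- We prove that the contextual preorder on finite probabilistic PCF terms is undecidable at order two (Theorem 4.1). The quotient in our full abstraction result thus cannot be made effective.

Table 1 places the classical notions within ours. Dependence on the view alone is the case of rank one. Summing over hidden interactions destroys rank one, but preserves positivity.

| Strategies | The matrices $G_s$ are positive semidefinite and |
|---|---|
| deterministic innocent | have entries in $\{0,1\}$ |
| probabilities depend only on the view | have rank at most one |
| finitely many hidden states per view | have finite rank |
| stateless | (no further condition) |

**Table 1.** Notions of innocence

### 1.1 Related work

The closest semantic results are those of Tsukada and Ong [25], who model stateless choice by sheaves, following Hirschowitz and Pous [13], and of Castellan, Clairambault, Paquet and Winskel [3], who use event structures. Both prove definability results, for strategies that carry explicit branching information. Melliès [20] characterised deterministic innocence through permutations of moves. Levy [16] proposed closure under morphisms of plays for nondeterministic strategies. We know of no earlier characterisation for probabilistic strategies on plain plays.

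The positivity condition is borrowed from combinatorics: it is the *reflection positivity* of Freedman, Lovász and Schrijver [9] and of Lovász and Szegedy [18]. Our representation theorem is of de Finetti type, and its proof uses Ressel's semigroup method [22]. It is related to hierarchical exchangeability [1] and to the description of labelled Markov processes by characters of an algebra of trees [21]. In those settings the tree structure is given, whereas here it must be derived, and it must survive higher-order composition. Crubillé [4] relates de Finetti's theorem to the exponential of linear logic. We also adapt the approximation technique of Desharnais et al. [6]. Theorems 3.4 and 3.5 are higher-type counterparts of results on sequences by Ryll-Nardzewski [23] and by Freer and Roy [10].

Ehrhard, Pagani and Tasson [8] proved that probabilistic coherence spaces capture contextual equivalence, and that their order does not capture the contextual preorder. Theorem 4.1 is the analogue for that preorder of Loader's theorem [17]. Hilbert's tenth problem has been used in a similar spirit for homomorphism densities [12] and for termination of probabilistic programs with recursion [15]. Our terms have no recursion.

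### 1.2 Plan

Section 2 introduces the condition and states its structural properties. Section 3 applies them to definability, to the elimination of state and to nondeterminism. Section 4 treats the contextual preorder, and Section 5 concludes. Appendix A lists the facts from measure theory that we use. The longer proofs are in Appendix B.

### 1.3 Notation and prerequisites

We assume familiarity with arena games. As in [7, Section 3.1] and [11], plays are only required to alternate. Visibility and bracketing are conditions on Proponent, so Opponent may behave like a context with higher-order store and control. This convention matters, since it is what makes $stt'$ a play.

A possibly infinite real matrix is *positive semidefinite* (PSD) when it is symmetric and its quadratic form is nonnegative on finitely supported vectors. By Schur's theorem, entrywise products of PSD matrices are PSD.

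PPCF is call-by-name PCF over $\mathsf{bool}$ and $\mathsf{nat}$, with the case constructs of [14], a divergent term $\Omega$ and a fair $\mathsf{coin}:\mathsf{bool}$. A term is *finite* when it uses no recursion. For closed terms of type $\theta$, we write $M\lesssim N$ when $\Pr(CM\Downarrow\mathsf{tt})\le\Pr(CN\Downarrow\mathsf{tt})$ for all closed $C:\theta\to\mathsf{bool}$.

## 2 Innocence as positivity

### 2.1 Plays and strategies

Arenas are countable. A *play* is an alternating justified sequence of even length, started by Opponent. A move of a play is always understood to come with its pointer. A *block* is an O-move together with the P-move that follows it.

The blocks of a play form a forest: the *parent* of a block is the block that its O-move points to, if any. We count each block among its own ancestors and descendants. A play is *P-visible* when each P-move points into an ancestor of its block. This is the usual condition, because the ancestors of a block make up its P-view. A *view* is a possibly empty play in which each block is the parent of the next.

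**Definition 2.1** ([5]). A *strategy* on an arena is a map $\sigma$ from plays to $[0,1]$ such that $\sigma(\varepsilon)=1$ and, for each play $s$ and each O-move $a$ that may follow it,

$$\sum_b\sigma(sab)\le\sigma(s).\tag{1}$$

It is *total* when equality always holds, and *deterministic* when its values are $0$ or $1$.

We call $\sigma(s)$ the *weight* of $s$. Induction on length gives:

**Lemma 2.2.** *Distinct plays of equal length, with the same O-moves and O-pointers at the same positions, have total weight at most $1$.*

An *interaction sequence* is a justified sequence on $(A\to B)\to C$ whose projections to $A\to B$, $B\to C$ and $A\to C$ are plays. Strategies compose by

$$(\sigma;\tau)(s)=\sum_{u\,:\,u|_{A,C}=s}\sigma(u|_{A,B})\,\tau(u|_{B,C}).\tag{2}$$

A *thread* consists of the moves hereditarily justified by one initial move. A strategy is *single-threaded* when it vanishes on plays in which some block meets two threads, and gives each other play the product of the weights of its threads. A strategy supported on P-visible plays is *well-bracketed* when its views of positive weight are. We use the following standard facts.

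**Proposition 2.3** ([5]). *Strategies form a category, with copycats as identities. The single-threaded ones form a cartesian closed subcategory, closed under pointwise suprema of increasing sequences. Terms of PPCF denote single-threaded, well-bracketed strategies, and $\Pr(M\Downarrow\mathsf{tt})=[\![M]\!](q\,\mathsf{tt})$ for closed $M:\mathsf{bool}$.*

A strategy is *memoryless* when it vanishes outside P-visible plays and the probability of each response depends only on the view. The weight of a P-visible play is then a product $\prod_i p(v_i)$ over the views of its blocks. The deterministic memoryless strategies are the usual innocent ones, which we call *HO-innocent*. The strategy $\mathsf{coin}$ is memoryless.

### 2.2 Gluing matrices

A *continuation* of a play $s$ is a sequence $t$, with pointers into $s$ or into itself, such that $st$ is a play. Two continuations $t,t'$ of $s$ may be glued into a play $stt'$, in which $t'$ keeps its pointers and so never points into $t$.

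**Definition 2.4.** The *gluing matrix* of $\sigma$ at $s$ is $G_s(t,t')=\sigma(stt')$, indexed by the continuations of $s$. The strategy $\sigma$ is *innocent* when all its gluing matrices are PSD.

Innocence is clearly preserved by pointwise limits and countable convex combinations. An HO-innocent strategy is innocent, since it satisfies $G_s(t,t')=\sigma(st)\sigma(st')$.

**Example 2.5.** Consider three programs of type $(\mathsf{bool}\to\mathsf{bool})\to\mathsf{bool}$:

1. $\lambda f.\,f\,\mathsf{coin}$;
2. $\lambda f.\,\mathsf{if}\ \mathsf{coin}\ \mathsf{then}\ f\,\mathsf{tt}\ \mathsf{else}\ f\,\mathsf{ff}$;
3. the program that passes to $f$ a stored random bit, which it flips at each reading.

They agree on all views. Let $s$ be the block in which Proponent calls $f$. Let $t$ and $t'$ be the blocks in which $f$ reads its argument and receives $\mathsf{tt}$ and $\mathsf{ff}$, respectively. On the indices $\varepsilon,t,t'$, the gluing matrices are

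$$\begin{pmatrix}1&\frac12&\frac12\\ \frac12&\frac14&\frac14\\ \frac12&\frac14&\frac14\end{pmatrix},\qquad
\begin{pmatrix}1&\frac12&\frac12\\ \frac12&\frac12&0\\ \frac12&0&\frac12\end{pmatrix},\qquad
\begin{pmatrix}1&\frac12&\frac12\\ \frac12&0&\frac12\\ \frac12&\frac12&0\end{pmatrix}.$$

The first has rank one. The second is PSD of rank two, although the program is a composite of two memoryless strategies. The third is not PSD, which reveals the use of state.

### 2.3 Recovering views

Definition 2.4 makes no reference to views. Two steps bring them back. The first only uses symmetry. A *forest order* is a partial order in which the predecessors of each element form a chain.

**Lemma 2.6** (Reordering). *Let $f$ be a function on plays such that $f(stt')=f(st't)$ for all $s,t,t'$. Let $ut$ be a play. Let $\preceq$ be a forest order on the blocks of $t$, compatible with their order in $t$, such that each pointer within $t$ goes from a block $y$ to a block $x\preceq y$. Then $f(ut)$ is unchanged when the blocks of $t$ are listed in any other order compatible with $\preceq$.*

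*Proof.* Each such listing gives a play. We proceed by induction on the length of $t$. Two listings with the same first block give the same value, by the induction hypothesis with that block moved into $u$.

Otherwise, the first blocks are distinct roots $x$ and $y$. Let $t_x$ list the tree of $x$, and let $r$ list the other blocks, starting with $y$. Both are continuations of $u$, so $f(ut_xr)=f(urt_x)$. These two listings start with $x$ and $y$, so the previous case concludes. □

The second step uses positivity. If Proponent could point outside the view once, then in $n$ copies of the situation he could do so in $n!$ ways, which is more than probabilities allow.

**Proposition 2.7.** *An innocent strategy vanishes on plays that are not P-visible.*

*Proof.* See Section B.1. □

By Lemma 2.6, the weight of a P-visible play under an innocent strategy thus depends only on its forest of blocks. It is at most the weight of any of its views, since that view may be listed first.

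### 2.4 Composition

**Theorem 2.8.** *Innocent strategies form a subcategory of the category of strategies. Single-threaded innocent strategies form a cartesian closed subcategory of the single-threaded ones, closed under suprema of increasing sequences.*

*Proof.* See Section B.2. □

The reason is that (2) consists of a product followed by a sum, and both operations preserve positivity. The combinatorial input is a splitting property of interactions, close to the locality condition of [7].

### 2.5 Behaviours

We now say what it means to implement a strategy without state. A stateless program may remember the random choices made on the way to the current call, as a closure remembers its environment. It learns nothing from other calls.

**Definition 2.9.** A *behaviour* on an arena consists of

- a measurable space $X_v$ of *hidden states* for each view $v$;
- a probability measure $\iota$ on $X_\varepsilon$;
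- a kernel $\kappa_{vab}$ from $X_v$ to $X_{vab}$ for each non-empty view $vab$,

such that $\sum_b\kappa_{vab}(x,X_{vab})\le1$ for all $v$, $a$ and $x$.

Consider a P-visible play $s$ with blocks $1,\dots,n$ and views $v_1,\dots,v_n$. Let $\mathrm{par}(i)$ be the parent of $i$, or $0$ if $i$ is a root. Put

$$m_s(dx_0,\dots,dx_n)=\iota(dx_0)\prod_{i=1}^n\kappa_{v_i}(x_{\mathrm{par}(i)},dx_i).$$

The behaviour *implements* the map that sends $s$ to the total mass of $m_s$, and all other plays to $0$. This map is a strategy, because the P-visible responses to an O-move are those available in its view.

Our main result is:

**Theorem 2.10.** *A strategy is innocent iff it is implemented by a behaviour. It is innocent and single-threaded iff it is implemented by a behaviour in which $\iota$ is a point mass.*

*Proof.* See Section B.3. □

The proof constructs the hidden states from the weights of plays. It also counts them, which justifies Table 1.

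**Corollary 2.11.** *Let $\sigma$ be innocent.*

1. *It has a behaviour with all $X_v$ finite iff its gluing matrices have finite rank. One may then take $|X_v|=\operatorname{rank}G_v$.*
2. *It is memoryless iff its gluing matrices have rank at most one.*
3. *If it is deterministic, then it is HO-innocent.*

*Proof.* See Section B.3. □

## 3 Applications

### 3.1 Definability and full abstraction

**Theorem 3.1.** *A strategy on an arena $A$ is innocent and single-threaded iff it is the supremum of an increasing sequence of strategies $\mathsf{coin};\delta_k$, where each $\delta_k$ is HO-innocent on $[\![\mathsf{bool}]\!]\to A$ and accepts finitely many views.*

*A strategy on a PPCF type is innocent, single-threaded and well-bracketed iff it is the supremum of an increasing sequence of denotations of finite PPCF terms.*

*Proof.* See Section B.4. □

With Theorem 2.8, this shows that the definition of innocence is forced.

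**Corollary 3.2.** *The single-threaded innocent strategies form the least class of strategies that contains $\mathsf{coin}$ and the HO-innocent strategies, and is closed under composition and suprema of increasing sequences.*

**Corollary 3.3.** *For closed PPCF terms $M,N:\theta$, we have $M\lesssim N$ iff*

$$([\![M]\!];\alpha)(q\,\mathsf{tt})\le([\![N]\!];\alpha)(q\,\mathsf{tt})$$

*for all innocent, single-threaded, well-bracketed $\alpha$ on $[\![\theta\to\mathsf{bool}]\!]$.*

*Proof.* By Theorem 2.8, each closed $C:\theta\to\mathsf{bool}$ denotes such an $\alpha$, so the condition is sufficient by Proposition 2.3. Conversely, write $\alpha=\sup_k[\![C_k]\!]$ by Theorem 3.1, and apply monotone convergence to (2). □

### 3.2 Total strategies and the elimination of state

For total strategies, positivity follows from an equation with a direct operational meaning: making a call and ignoring the response has no effect on what comes next.

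**Theorem 3.4.** *A strategy is total and innocent iff*

$$\sum_b\sigma(s\,ab\,t)=\sigma(st)\tag{3}$$

*for each play $s$, each O-move $a$ that may follow $s$, and each continuation $t$ of $s$.*

*Proof.* See Section B.5. □

A program may use state and still satisfy (3). For instance, it may answer the queries of $f$ in Example 2.5 by drawing from a Pólya urn. A stateless implementation then draws a uniform $p\in[0,1]$ once, and answers with a coin of bias $p$.

Such continuous choices suffice in general. Let $R$ be the arena in which an initial move $q$ enables a P-move $\mathsf{ok}$, which enables O-moves $n\in\mathbb N$, each of which enables two P-moves $0$ and $1$. Let $\mathsf{rand}$ be implemented by the following behaviour: on $q$, draw a uniform $\xi\in\{0,1\}^{\mathbb N}$ and play $\mathsf{ok}$; then answer each $n$ with $\xi_n$.

**Theorem 3.5.** *Every single-threaded innocent strategy $\sigma$ on $A$ equals $\mathsf{rand};\delta$ for some HO-innocent $\delta$ on $R\to A$. If $A$ is effectively presented and the weights of $\sigma$ are uniformly computable, then $\delta$ may be taken computable, uniformly in $\sigma$.*

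*Proof.* See Section B.6. □

The weights of a program can be approximated from below by running it. If they satisfy (3), totality also gives approximations from above. So a probabilistic program of any type whose strategy satisfies (3) has a computable stateless implementation with exactly the same strategy, whatever store it uses.

### 3.3 The boolean case

Taking supports gives a notion of innocence for plain sets of plays, the case discussed in [7, Section 4.3]. Closure conditions of the following kind go back to Levy [16]. We record that they are the boolean image of positivity.

**Proposition 3.6.** *A non-empty, prefix-closed set $S$ of plays is the support of an innocent strategy iff its plays are P-visible and*

$$stt'\in S\quad\Longrightarrow\quad st't\in S\ \text{ and }\ stt\in S.$$

*Such sets are closed under composition.*

*Proof.* See Section B.7. □

### 3.4 A non-example: locally innocent strategies

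Deterministic innocence, like the condition of Proposition 3.6, may be checked on a few plays at a time. The probabilistic notion is different.

**Proposition 3.7.** *For each $k\ge1$, there is a strategy that is not innocent, but agrees on any $k$ plays with some innocent strategy.*

*Proof.* Take $k+1$ initial moves, each enabling one answer. Let $e_0,\dots,e_k$ be the corresponding blocks. Let $\delta_j$ be the HO-innocent strategy that answers only the $j$th question. Put $\sigma(\varepsilon)=1$, and $\sigma=\frac1k\sum_j\delta_j$ on non-empty plays. This is a strategy.

Given $k$ plays, there is a $j$ such that none of them is a positive power of $e_j$. On these plays, $\sigma$ agrees with the innocent strategy $\frac1k\sum_{i\ne j}\delta_i$.

Now take the vector with coefficient $1$ at $\varepsilon$ and $-1$ at each $e_j$. On it, the quadratic form of $G_\varepsilon$ has value $1-\frac{k+1}{k}<0$. □

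## 4 The contextual preorder

Like Hyland and Ong's theorem, Corollary 3.3 describes the contextual preorder by quantifying over tests. Contextual equivalence of PPCF has a description without such a quantifier [8], so one might hope for an effective description of the preorder. There is none.

**Theorem 4.1.** *The relation $M\lesssim N$ between finite PPCF terms of types $(\mathsf{bool}\to\mathsf{bool})^k\to\mathsf{bool}$ is not recursively enumerable, even for terms that do not use $\mathsf{nat}$.*

*Proof.* See Section B.8. □

Hence no model whose order is semidecidable on denotations of finite terms is inequationally fully abstract. Order two is optimal. At types $\mathsf{bool}^k\to\mathsf{bool}$, Lemma B.2 reduces $\lesssim$ to polynomial inequalities on a product of triangles, which are decidable by Tarski's theorem.

## 5 Conclusion and perspectives

The absence of state in a probabilistic program is a property of the weights of its plays, namely positive semidefiniteness. The branching structure that other models postulate can be reconstructed from these weights, and Danos and Harmer's category already contains a model of probabilistic PCF with definability.

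Several questions remain. Our characterisation uses an unconstrained Opponent, and we do not have an intrinsic one for the plays available to a visible, well-bracketed Opponent. It would also be useful to isolate the gluing of continuations as an axiom on the game settings of [7]. Finally, with names or concurrency a move may depend on several earlier ones, so that forests should give way to acyclic graphs.

## References

[1] T. Austin and D. Panchenko. A hierarchical version of the de Finetti and Aldous–Hoover representations. *Probab. Theory Related Fields* 159, 2014.

[2] C. Berg, J. P. R. Christensen and P. Ressel. *Harmonic Analysis on Semigroups*. Springer, 1984.

[3] S. Castellan, P. Clairambault, H. Paquet and G. Winskel. The concurrent game semantics of probabilistic PCF. *LICS*, 2018.

[4] R. Crubillé. Interpreting De Finetti's theorem in the category of integrable cones. arXiv:2605.15402, 2026.

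[5] V. Danos and R. Harmer. Probabilistic game semantics. *ACM Trans. Comput. Logic* 3(3), 2002.

[6] J. Desharnais, V. Gupta, R. Jagadeesan and P. Panangaden. Approximating labelled Markov processes. *Inform. and Comput.* 184, 2003.

[7] C. Eberhart and T. Hirschowitz. What's in a game? A theory of game models. *LICS*, 2018.

[8] T. Ehrhard, M. Pagani and C. Tasson. Full abstraction for probabilistic PCF. *J. ACM* 65(4), 2018.

[9] M. Freedman, L. Lovász and A. Schrijver. Reflection positivity, rank connectivity, and homomorphism of graphs. *J. Amer. Math. Soc.* 20, 2007.

[10] C. Freer and D. Roy. Computable de Finetti measures. *Ann. Pure Appl. Logic* 163(5), 2012.

[11] R. Harmer. *Games and Full Abstraction for Nondeterministic Languages*. PhD thesis, Imperial College, 1999.

[12] H. Hatami and S. Norine. Undecidability of linear inequalities in graph homomorphism densities. *J. Amer. Math. Soc.* 24, 2011.

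[13] T. Hirschowitz and D. Pous. Innocent strategies as presheaves and interactive equivalences for CCS. *Sci. Ann. Comput. Sci.* 22, 2012.

[14] J. M. E. Hyland and C.-H. L. Ong. On full abstraction for PCF: I, II, and III. *Inform. and Comput.* 163, 2000.

[15] N. Kobayashi, U. Dal Lago and C. Grellois. On the termination problem for probabilistic higher-order recursive programs. *LICS*, 2019.

[16] P. B. Levy. Morphisms between plays. Talk at *GaLoP*, 2013.

[17] R. Loader. Finitary PCF is not decidable. *Theoret. Comput. Sci.* 266, 2001.

[18] L. Lovász and B. Szegedy. Limits of dense graph sequences. *J. Combin. Theory Ser. B* 96, 2006.

[19] Yu. Matiyasevich. *Hilbert's Tenth Problem*. MIT Press, 1993.

[20] P.-A. Melliès. Asynchronous games 2: the true concurrency of innocence. *Theoret. Comput. Sci.* 358, 2006.

[21] M. Mislove, D. Pavlovic and J. Worrell. Labelled Markov processes as generalised stochastic relations. *ENTCS* 172, 2007.

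[22] P. Ressel. De Finetti-type theorems: an analytical approach. *Ann. Probab.* 13, 1985.

[23] C. Ryll-Nardzewski. On stationary sequences of random variables and the de Finetti's equivalence. *Colloq. Math.* 4, 1957.

[24] M. Schröder and A. Simpson. Representing probability measures using probabilistic processes. *J. Complexity* 22, 2006.

[25] T. Tsukada and C.-H. L. Ong. Innocent strategies are sheaves over plays. arXiv:1409.2764, 2014. See also: Nondeterminism in game semantics via sheaves. *LICS*, 2015.

## A Background on measures

For a countable commutative monoid $E$, let $\widehat E$ be the space of monoid morphisms $E\to([-1,1],\times)$. It is closed in $[-1,1]^E$, hence compact and metrisable. By the Stone–Weierstrass theorem, the functions $x\mapsto x(e)$ span a dense subspace of $C(\widehat E)$. Their integrals therefore determine any finite signed Borel measure on $\widehat E$.

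**Theorem A.1** (Lindahl and Maserick; see [2, Chapter 4, §2]). *If $f:E\to\mathbb R$ is bounded and the matrix $f(ee')$ is PSD, then $f(e)=\int x(e)\,\mu(dx)$ for a unique finite positive Borel measure $\mu$ on $\widehat E$.*

We also use *disintegration*. A finite Borel measure on a product $X\times Y$ of non-empty compact metrisable spaces may be written $\nu(dx)\lambda(x,dy)$, where $\nu$ is its first marginal and $\lambda$ is a probability kernel.

The last fact is only needed for Theorem 3.5.

**Theorem A.2** ([10, 24]). *There is an algorithm with the following property. It is given arbitrarily precise approximations of the mixed moments of a Borel probability measure on $[-1,1]^{\mathbb N}$, and a stream of independent fair bits. Almost surely, it produces arbitrarily precise approximations of a point, and this point is distributed according to the measure.*

Indeed, the moments give the integrals of continuous functions by polynomial approximation. From these, one finds arbitrarily fine grids whose walls are null, computes the masses of their boxes, and draws a nested sequence of boxes.

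## B Main proofs

### B.1 Visibility

*Proof of Proposition 2.7.* Suppose that $s$ is a shortest play of positive weight that is not P-visible. Its prefixes have positive weight, so only its last pointer offends. This pointer goes from the last block $e$ to a block $j$ that is not an ancestor of $e$.

Write $s=ut$, where $t$ starts with $j$. Let $J$ be the set of descendants of $j$, so that $e\notin J$. Every pointer from $t$ but the last goes to an ancestor. It thus goes into $u$, or stays within $J$, or stays within $t\setminus J$.

Positivity of $G_u$ on the indices $\varepsilon,r$ gives $\sigma(urr)\ge\sigma(u)\sigma(urr)\ge\sigma(ur)^2$ for each continuation $r$. Hence, for $n$ a power of two,

$$\sigma(ut^n)\ge\sigma(s)^n.$$

For each permutation $\pi$ of $\{1,\dots,n\}$, reorder $ut^n$ into a play $s_\pi$ as follows. After $u$, list the $n$ copies of the first block of $t$, then the $n$ copies of the second, and so on. Within each group, list the copies in the order $\pi(1),\dots,\pi(n)$ if the block belongs to $J$, and in the order $1,\dots,n$ otherwise. Lemma 2.6 applies to the order that consists of one chain for each copy of $t$. So $\sigma(s_\pi)=\sigma(ut^n)$.

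Consider a pointer of $t$ other than the last. In $s_\pi$, its copies go into $u$, or from the $k$th block of a group to the $k$th block of a group. Their positions do not depend on $\pi$. The copies of the last pointer go from the $k$th block of the last group to the $\pi^{-1}(k)$th block of the first group.

The $n!$ plays $s_\pi$ are therefore distinct, and differ only in P-pointers. Lemma 2.2 gives $n!\,\sigma(s)^n\le1$ for arbitrarily large $n$. Hence $\sigma(s)=0$, a contradiction. □

### B.2 Composition

Consider the parities of the lengths of the three projections along an interaction sequence. A move of $A$ or $C$ has the same polarity in both projections that contain it, so it may occur only when their parities agree. A move of $B$ has opposite polarities in its two projections, so it may occur only when their parities differ.

It follows that an interaction sequence is a concatenation of *rounds*. Each consists of an O-move of $A\to C$, some moves of $B$, and a P-move of $A\to C$. Between rounds, all three projections have even length.

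Let $u$ be an interaction sequence over $s$, and $t$ a continuation of $s$. Let $W_u(t)$ be the set of $w$ such that $uw$ is an interaction sequence over $st$. For $w\in W_u(t)$ and $w'\in W_u(t')$, the glued sequence $uww'$ is an interaction sequence over $stt'$. Its projections are obtained by gluing, and it determines $(u,w,w')$ by counting rounds.

**Lemma B.1** (Splitting). *Every interaction sequence over $stt'$ whose projections to $A\to B$ and $B\to C$ are P-visible arises in this way.*

*Proof.* Cut the sequence as $uww'$, after the rounds of $s$ and those of $st$. It suffices to show that no move $m$ of $w'$ points into $w$. We use induction on the position of $m$.

If $m$ is an O-move of $A\to C$, then its pointer, if any, is the one it has in $stt'$. That pointer avoids $t$.

Otherwise, $m$ is a P-move of the projection to $A\to B$ or to $B\to C$, and has the same pointer there. By P-visibility, it points into an ancestor of its block in that projection. The ancestors are reached by following the pointers of O-moves of that projection, all earlier than $m$. By the induction hypothesis, such a pointer leads from $w'$ to $w'$ or to $u$. From $u$, it leads to $u$. So no ancestor lies in $w$. □

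*Proof of Theorem 2.8.* Let $\sigma$ and $\tau$ be innocent. By Proposition 2.7 and Lemma B.1,

$$(\sigma;\tau)(stt')=\sum_{u\text{ over }s}\ \sum_{w\in W_u(t)}\ \sum_{w'\in W_u(t')}K_u(w,w'),$$

where

$$K_u(w,w')=G^\sigma_{u|_{A,B}}(w|_{A,B},w'|_{A,B})\cdot G^\tau_{u|_{B,C}}(w|_{B,C},w'|_{B,C}).$$

Each $K_u$ is PSD by Schur's theorem. In particular, the left-hand side is symmetric in $t,t'$.

Take distinct continuations $t_1,\dots,t_m$ and reals $c_1,\dots,c_m$. Put $c(w)=c_i$ for $w\in W_u(t_i)$. Then

$$\sum_{i,j}c_ic_j\,(\sigma;\tau)(st_it_j)=\sum_u\sum_{w,w'}c(w)c(w')K_u(w,w').$$

The sum converges absolutely, since $K_u$ has nonnegative entries and weights are at most $1$. Restricting it to a finite set of pairs $(u,w)$ gives a nonnegative number, so its value is nonnegative. Thus $\sigma;\tau$ is innocent.

Identities, projections and evaluation maps are HO-innocent. Currying only renames moves. The pairing of single-threaded innocent strategies vanishes outside P-visible plays. On a P-visible play it is $\sigma(s|_1)\tau(s|_2)$, where $s|_i$ keeps the threads opened in the $i$th component. These restrictions commute with gluing, so Schur's theorem applies again. Finally, innocence is preserved by pointwise limits. □

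### B.3 Representation

**Shapes.** For all views $v$ simultaneously, define $T_v$ inductively as the free commutative monoid on the *trees* $\langle a,b,t\rangle$, where $vab$ is a view and $t\in T_{vab}$. Thus $T_v$ is the countable set of finite forests that may hang below a block with view $v$. Its unit $1$ is the empty forest.

Let $st$ be P-visible, and let the blocks of $s$ have views $v_1,\dots,v_n$. The blocks of $t$ form a forest $t_0\in T_\varepsilon$ of new threads, and a forest $t_i\in T_{v_i}$ attached to each block $i$ of $s$. We call $(t_0,\dots,t_n)$ the *shape* of $t$. Every tuple is a shape, and gluing multiplies shapes.

**Behaviours are innocent.** Given a behaviour, define monoid morphisms $h_x:T_v\to[0,1]$, for $x\in X_v$, by

$$h_x(\langle a,b,t\rangle)=\int h_y(t)\,\kappa_{vab}(x,dy).\tag{4}$$

Let $s$ be P-visible. Put $H_t=\prod_{i=0}^nh_{x_i}(t_i)$ if $st$ is P-visible, and $H_t=0$ otherwise. Integrating from the leaves upwards gives $\sigma(st)=\int H_t\,dm_s$. Since $H_{tt'}=H_tH_{t'}$, we get

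$$G_s(t,t')=\int H_tH_{t'}\,dm_s.\tag{5}$$

This is a Gram matrix. For the other plays $s$, we have $G_s=0$. If $\iota$ is concentrated at $x$, then the weight of a play of shape $t\in T_\varepsilon$ is $h_x(t)$, so the strategy is single-threaded.

**Innocent strategies have behaviours.** Let $\sigma$ be innocent. We proceed in four steps.

*Step 1: hidden states.* The shapes of continuations of a view $v$ form the monoid $E_v=\prod_{v'\le v}T_{v'}$, where $v'$ ranges over the views that are prefixes of $v$. By Lemma 2.6, the weight $\sigma(vt)$ depends only on the shape $e$ of $t$. Call it $f_v(e)$.

The function $f_v$ is bounded, and $f_v(ee')$ is PSD because $G_v$ is. Put $X_v=\widehat{E_v}$. Theorem A.1 gives a measure $\mu_v$ on $X_v$ with

$$f_v(e)=\int x(e)\,\mu_v(dx).$$

Put $\iota=\mu_\varepsilon$, whose mass is $\sigma(\varepsilon)=1$. We view $T_v$ as the last factor of $E_v$.

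*Step 2: transitions.* Let $w=vab$ be a view. Then $E_w=E_v\times T_w$, so $X_w=X_v\times\widehat{T_w}$. A continuation $r$ of $w$ with shape $(e,t)$ gives the continuation $abr$ of $v$, with shape $e\cdot\langle a,b,t\rangle$. Hence

$$\int x(e)\,y(t)\,\mu_w(dx,dy)=\int x(e)\,x(\langle a,b,t\rangle)\,\mu_v(dx).$$

As $e$ is arbitrary, the first marginal of the signed measure $y(t)\,\mu_w$ is $x(\langle a,b,t\rangle)\,\mu_v$.

Put $p_w(x)=x(\langle a,b,1\rangle)$. The case $t=1$ shows that $\mu_w$ has first marginal $p_w\mu_v$. In particular, $p_w\ge0$ almost everywhere. Disintegrate

$$\mu_w(dx,dy)=p_w(x)\,\mu_v(dx)\,\lambda_w(x,dy).$$

The case of a general $t$ now says that, for $\mu_v$-almost all $x$,

$$p_w(x)\int y(t)\,\lambda_w(x,dy)=x(\langle a,b,t\rangle).\tag{6}$$

*Step 3: normalisation.* Fix $v$ and $a$, and let $F$ be a finite set of responses. For each $n$, Lemma 2.2 gives

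$$\int\Big(\sum_{b\in F}p_{vab}\Big)^nd\mu_v=\sum_{b_1,\dots,b_n\in F}\sigma(v\,ab_1\cdots ab_n)\le1.$$

Letting $n$ grow, we obtain $\sum_{b\in F}p_{vab}\le1$ almost everywhere.

Only countably many conditions are involved. So there is a Borel $\mu_v$-null set $Z_v$ outside which all instances of (6) hold, all $p_{vab}$ are nonnegative, and $\sum_bp_{vab}\le1$ for each $a$. Define

$$\kappa_w(x,U)=p_w(x)\,\lambda_w(x,\{y:(x,y)\in U\})$$

for $x\notin Z_v$, and $\kappa_w(x,U)=0$ for $x\in Z_v$. This is a behaviour, and it satisfies

$$\int\kappa_w(x,U)\,\mu_v(dx)=\mu_w(U).\tag{7}$$

*Step 4: correctness.* We show by induction on $t\in T_v$ that $h_x(t)=x(t)$ for $\mu_v$-almost all $x$. Both sides are multiplicative, so consider a tree $\langle a,b,t\rangle$, and put $w=vab$.

By the induction hypothesis, $h_{(x,y)}(t)=y(t)$ outside a $\mu_w$-null set. By (7), this set is $\kappa_w(x,\cdot)$-null for almost all $x$. Equations (4) and (6) give the claim.

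A P-visible play of shape $t\in T_\varepsilon$ thus receives the weight $\int h_x(t)\,d\iota=f_\varepsilon(t)$, as it should. The other plays have weight $0$ by Proposition 2.7.

If $\sigma$ is single-threaded, then $f_\varepsilon(t^2)=f_\varepsilon(t)^2$. Each coordinate $x(t)$ then has variance zero under $\iota$, so $\iota$ is a point mass. This proves Theorem 2.10. □

*Proof of Corollary 2.11.* By (5), the rank of $G_s$ is at most $|X_\varepsilon|\prod_i|X_{v_i}|$.

Conversely, up to zero and repeated rows and columns, $G_v$ is the Gram matrix of the functions $x\mapsto x(e)$. Their span is dense in $L^2(\mu_v)$. If $G_v$ has finite rank $r$, then $L^2(\mu_v)$ has dimension $r$, so $\mu_v$ consists of $r$ point masses. By (7), the behaviour restricts to these points. This proves (1). It also proves (2), since memoryless strategies are those implemented with at most one hidden state per view.

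For (3), if $\sigma(st)=0$, then row $t$ of $G_s$ vanishes. If $\sigma(st)=1$, then $\sigma(s)=\sigma(stt)=1$. The quadratic form then vanishes on the difference of the basis vectors $t$ and $\varepsilon$, so these two rows coincide. Hence $G_s$ has rank at most one. □

### B.4 Definability

*Proof of Theorem 3.1.* The right-to-left implications follow from Proposition 2.3 and Theorem 2.8. Conversely, take a behaviour for $\sigma$ with initial state $x_0$. Let $V_1\subseteq V_2\subseteq\cdots$ be finite, non-empty, prefix-closed sets of views, whose union is the set of views of positive weight.

**Finite behaviours.** At stage $k$ we are given $\eta_k>0$, starting with $\eta_1=1$. We build finite measurable partitions $Q^k_v$ of $X_v$, for $v\in V_k$, from the longest views to the shortest.

Suppose that $Q^k_w$ has been built for all $w=vab\in V_k$. Choose a power of two $\gamma=\gamma^k_v\le1$ such that $2\gamma|Q^k_w|\le\eta_k$ for all these $w$. For $D\in Q^k_w$, consider the function

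$$x\longmapsto\gamma\cdot\max\big(0,\lfloor\kappa_w(x,D)/\gamma\rfloor-1\big).$$

There are finitely many such functions, each with finitely many values. Let $Q^k_v$ be a finite measurable partition on whose cells they are all constant, and which refines $Q^{k-1}_v$ when the latter is defined. Write $\kappa^k_w(C,D)$ for the value on the cell $C$. For $x\in C$,

$$\kappa_w(x,D)-2\gamma^k_v\ \le\ \kappa^k_w(C,D)\ \le\ \max\big(0,\kappa_w(x,D)-\gamma^k_v\big).\tag{8}$$

Finally, let $\eta_{k+1}$ be the minimum of $\eta_k/2$ and all the $\gamma^k_v$.

The $Q^k_v$ and $\kappa^k_w$ form a behaviour, with no hidden states outside $V_k$ and with the cell of $x_0$ as its initial state. Let $\sigma_k$ be its strategy, and $h^k$ its functions (4).

**Convergence.** Let $x\in C'\subseteq C$, with $C\in Q^k_v$ and $C'\in Q^{k+1}_v$. For $D\in Q^k_w$, summing (8) over the cells $D'\in Q^{k+1}_w$ contained in $D$ gives

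$$\sum_{D'\subseteq D}\kappa^{k+1}_w(C',D')\ge\max\big(0,\kappa_w(x,D)-\eta_{k+1}\big)\ge\kappa^k_w(C,D).$$

From this and (8), induction on $t$ gives

$$h^k_C(t)\le h^{k+1}_{C'}(t)\le h_x(t).$$

Now suppose that all the views in $t$ belong to $V_k$, and let $|t|$ be its number of blocks. Then $h_x(t)-h^k_C(t)\le\eta_k|t|$, again by induction. For a product, errors add up, since all factors lie in $[0,1]$. For a tree, the error is at most that of the forest below it, plus $\sum_D(\kappa_w(x,D)-\kappa^k_w(C,D))\le\eta_k$.

Every view of a play of positive weight has positive weight. Hence $\sigma_k$ increases to $\sigma$.

**Factorisation.** All the $\kappa^k_w(C,D)$ are multiples of some $2^{-m}$. Define $\delta_k$ on $[\![\mathsf{bool}]\!]\to A$ as follows. Suppose that Opponent plays $a$ in $A$, after a view whose part in $A$ is $v$, and that some $vab$ lies in $V_k$. Then $\delta_k$ queries its boolean argument $m$ times.

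If the current hidden state is $C$, it allots $2^m\kappa^k_{vab}(C,D)$ of the $2^m$ outcomes to each pair $(b,D)$. On such an outcome it plays $b$, with new hidden state $D$. On the remaining outcomes it does not respond.

The current hidden state can be recomputed from the booleans in the P-view. So $\delta_k$ is HO-innocent, with finitely many views. An interaction of $\mathsf{coin}$ with $\delta_k$ over a play consists of a suitable outcome for each block, each of weight $2^{-m}$. Summing over them gives $\mathsf{coin};\delta_k=\sigma_k$.

If $\sigma$ is well-bracketed, then so are the views in $V_k$, and hence those of $\delta_k$. At a PPCF type, Hyland and Ong's definability theorem [14] states that such a strategy is the denotation of a finite deterministic term $M_k$. Then $\sigma_k=[\![M_k\,\mathsf{coin}]\!]$. □

### B.5 Total strategies

*Proof of Theorem 3.4.* Let $\sigma$ be total and innocent. By symmetry, the left-hand side of (3) is $\sum_b\sigma(st\,ab)$, where $b$ ranges over the responses that do not point into $t$. The other responses have weight $0$ by Proposition 2.7. Totality gives (3).

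Conversely, assume (3). Its case $t=\varepsilon$ is totality. Fix $s$ and continuations $t_1,\dots,t_m$. We may assume that $\sigma(s)>0$. Running $\sigma$ from $s$ against a deterministic Opponent, for boundedly many blocks, defines a probability space. A play $sr$ consistent with this Opponent is reached with probability $\sigma(sr)/\sigma(s)$.

Opponent *attempts* $t_i$ by playing the O-moves of a fresh copy of $t_i$, and giving up as soon as a response differs from the one in $t_i$. Let $r$ range over the outcomes of a fixed finite list of attempts, made after some play $s'$ that extends $s$. Summing out the last blocks one at a time by (3) gives

$$\sum_r\sigma(s'rt)=\sigma(s't)\tag{9}$$

for each continuation $t$ of $s'$.

Now let Opponent make $2n$ passes, attempting $t_1,\dots,t_m$ in each. Let $Y_{k,i}\in\{0,1\}$ indicate the success of $t_i$ in pass $k$. For $k<l$, we apply (9) first to the attempts between the two considered ones, and then to those before them. This gives

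$$\mathbb E[Y_{k,i}Y_{l,j}]=\frac1{\sigma(s)}\sum_{r,r'}\sigma(s\,r\,t_i\,r'\,t_j)=\frac{G_s(t_i,t_j)}{\sigma(s)}=:g_{ij}.$$

Let $U_i$ and $U'_i$ be the averages of $Y_{k,i}$ over the first $n$ passes and over the last $n$. Then $\mathbb E[U_iU'_j]=g_{ij}$. Moreover, $\mathbb E[U_j^2]$ and $\mathbb E[U_j'^2]$ are at most $g_{jj}+1/n$. Hence $\mathbb E[(U_j-U'_j)^2]\le2/n$, and

$$\big|g_{ij}-\mathbb E[U_iU_j]\big|\le\sqrt{2/n}.$$

So $(g_{ij})$ is a limit of Gram matrices. It is therefore symmetric and PSD. □

### B.6 Elimination of state

*Proof of Theorem 3.5.* We use the behaviour built in Section B.3. Its initial state is the point $f_\varepsilon$, whose coordinates are weights of $\sigma$.

Suppose that we have approximations of a hidden state $x\in X_v\setminus Z_v$, an O-move $a$, and a stream of bits. We simulate a transition as follows. Read the even bits as a uniform real, and select $b$ when this real falls in the corresponding one of consecutive open intervals of lengths $p_{vab}(x)$. With the remaining probability, the search does not terminate.

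Put $w=vab$. By (6) and the multiplicativity of $y$, the mixed moments of $\lambda_w(x,\cdot)$ are the ratios $x(\langle a,b,t\rangle)/p_w(x)$. Theorem A.2, applied to the odd bits, thus yields approximations of a point $y$ with this law. The new hidden state is $(x,y)$.

After each O-move in $A$, the strategy $\delta$ opens a new stream by playing $q$. Its P-view then contains the streams of all the ancestors of the current block. From these it recomputes the hidden states along the view, to whatever precision is needed, querying bits on demand. It plays the response selected. This is an HO-innocent strategy, computable from the weights of $\sigma$.

Fix a P-visible play $s$, and assign an independent uniform stream to each of its blocks. Each play of $\delta$ over $s$ specifies finitely many bits, and $\mathsf{rand}$ weighs it by the measure of the corresponding cylinder, which is empty if the bits are inconsistent. These cylinders are disjoint, since $\delta$ is deterministic. Their union is the event that the simulation reproduces $s$.

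By (7), the simulation almost surely avoids the sets $Z_v$. So each hidden state is drawn from that of its parent according to $\kappa$, with fresh randomness. The probability of the event is therefore the mass of $m_s$, which is $\sigma(s)$. On plays that are not P-visible, both sides vanish. □

### B.7 The boolean case

*Proof of Proposition 3.6.* Necessity follows from Proposition 2.7, symmetry, and the inequalities $\sigma(stt)\ge\sigma(st)^2\ge\sigma(stt')^2$.

Conversely, let $s\in S$. Consider the behaviour whose hidden states at a non-empty view $v$ are the blocks of $s$ with view $v$. It has one initial state, which we regard as the parent of all roots. On an O-move $a$, it passes to a uniformly chosen child whose O-move is $a$, if there is one. Its strategy $\sigma_s$ is positive on $s$. If it is positive on $r$, then the forest of $r$ maps to that of $s$, preserving parents and views.

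We claim that such an $r$ lies in $S$. Lemma 2.6 applies to the indicator function of $S$. So in any play of $S$, we may move the descendants of a block to the end, and then duplicate them. Doing so from the leaves of $s$ upwards, we obtain a play of $S$ in which each subtree has been replaced by at least $|r|$ copies. The forest of $r$ embeds in it as a set closed under ancestors. Reordering and taking a prefix gives $r\in S$.

Enumerate $S$ as $s_1,s_2,\dots$, with repetitions if necessary. Then $\sum_n2^{-n}\sigma_{s_n}$ is innocent and has support $S$.

Finally, by (2), the support of a composite is the composite of the supports. Theorem 2.8 gives the last assertion. □

### B.8 Undecidability

We first recall Milner's context lemma in the form we need.

**Lemma B.2.** *Let $M,N$ be closed terms of type $\theta_1\to\dots\to\theta_k\to\mathsf{bool}$, with $M$ an abstraction. Then $M\lesssim N$ iff $\Pr(M\vec F\Downarrow c)\le\Pr(N\vec F\Downarrow c)$ for all closed $\vec F$ and both booleans $c$.*

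*Proof.* Necessity is clear. For sufficiency, let $\Pr_n$ denote the probability of convergence within $n$ steps. We prove by induction on $n$ that

$$\textstyle\Pr_n(D[M/z]\Downarrow\mathsf{tt})\le\Pr(D[N/z]\Downarrow\mathsf{tt})$$

for each boolean term $D$ whose only free variable is $z$. This is trivial if $D$ is a value or $n=0$. If $z$ is not in head position, both sides make the same step, and the induction hypothesis applies.

Otherwise, $D=E[z\vec F]$ for an evaluation context $E$. The term $D'=E[M\vec F]$ falls under the previous case, and $D'[M/z]=D[M/z]$. It remains to compare $D'[N/z]$ with $D[N/z]$. The hypothesis does so, because $\Pr(E'[Q]\Downarrow\mathsf{tt})=\sum_c\Pr(Q\Downarrow c)\Pr(E'[c]\Downarrow\mathsf{tt})$ for closed $E'$ and $Q$. □

*Proof of Theorem 4.1.* **Expressions.** Let $F:\mathsf{bool}\to\mathsf{bool}$ be closed. Suppose that its argument returns $\mathsf{tt}$ with probability $x$, and otherwise diverges. Then $F$ returns $\mathsf{tt}$ with probability $\varphi(x)=\sum_np_nx^n$. Here $p_n$ is the probability that $F$, when always answered $\mathsf{tt}$, returns $\mathsf{tt}$ after exactly $n$ evaluations of its argument. We have $\sum_np_n\le1$, and every monomial $x^n$ arises from some $F$.

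*Expressions* in the variables $f_1,\dots,f_k$ are generated from $\mathsf{tt}$ and $\Omega$ by

$$\mathsf{if}\ e\ \mathsf{then}\ e'\ \mathsf{else}\ \Omega,\qquad\mathsf{if}\ \mathsf{coin}\ \mathsf{then}\ e\ \mathsf{else}\ e',\qquad\mathsf{if}\ f_i\,e\ \mathsf{then}\ \mathsf{tt}\ \mathsf{else}\ \Omega.$$

They never return $\mathsf{ff}$. Their *values*, that is, their probabilities of convergence, are generated from $1$ and $0$ by products, averages and the series $\varphi_i$ of the arguments.

Let $\Phi$ be a polynomial with dyadic coefficients in such values. Separate its positive and negative monomials, and form sums as iterated averages padded with zeros. We obtain expressions $e^+$ and $e^-$ whose values differ by a positive constant times $\Phi$. By Lemma B.2,

$$\lambda\vec f.\,e^-\lesssim\lambda\vec f.\,e^+\quad\text{iff}\quad\Phi\ge0\text{ for all closed arguments}.$$

**The reduction.** Consider a finite system of equations in positive integers $n_1,\dots,n_k$, each of one of the forms

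$$1=n_l,\qquad n_i+n_j=n_l,\qquad n_in_j=n_l.$$

By Matiyasevich's theorem [19], the unsolvable systems are not recursively enumerable.

Put $g_i(x)=x\varphi_i(x)$. On $[0,\frac12]$, we have $g_i(x)=\mathbb E[x^{L_i}]$ for a random variable $L_i\in\{1,2,\dots,\infty\}$, where $x^\infty=0$. Put

$$a_i=g_i(\tfrac12),\qquad\nu_i=g_i(\tfrac14)-a_i^2=\operatorname{Var}(2^{-L_i}),\qquad\rho=\prod_ia_i.$$

The *defect* $d$ of an equation is, according to its form, $\frac12-a_l$, or $a_ia_j-a_l$, or $g_i(a_j)-a_l$. Let

$$\Phi=\sum_i\nu_i+\sum_{\text{equations}}d^2-2^{-10}\rho^4.$$

It suffices to show that $\Phi$ takes a negative value iff the system is solvable. Given a solution, take $\varphi_i(x)=x^{n_i-1}$. All variances and defects vanish, so $\Phi<0$.

Conversely, suppose that $\Phi<0$. Then $\rho>0$, each $\nu_i<2^{-10}\rho^4$, and each $|d|<\rho^2/32$. Choose a point of $\{0\}\cup\{2^{-n}:n\ge1\}$ nearest to $a_i$. It has the form $2^{-m_i}$, and exceeds $a_i/2$.

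Every other point of this set is at distance at least $2^{-m_i}/2$ from $2^{-m_i}$. It is therefore at distance at least $2^{-m_i}/4>a_i/8$ from $a_i$. Since $\rho\le a_i$, Chebyshev's inequality gives

$$\Pr(L_i\ne m_i)\le64\,\nu_i/a_i^2\le\rho^2/16=:\beta.$$

Hence $|g_i(x)-x^{m_i}|\le\beta$ on $[0,\frac12]$. The maps $x\mapsto x^m$ are $1$-Lipschitz on this interval, so

$$|a_i-2^{-m_i}|\le\beta,\qquad|a_ia_j-2^{-m_i-m_j}|\le\beta,\qquad|g_i(a_j)-2^{-m_im_j}|\le2\beta.$$

Consider an equation with right-hand side $n_l$, and let $r$ be the value of its left-hand side at $(m_1,\dots,m_k)$. Then

$$|2^{-r}-2^{-m_l}|\le|d|+3\beta<\tfrac7{32}\rho^2<\tfrac14a_l<\tfrac12\,2^{-m_l}.$$

This forces $r=m_l$. So $(m_1,\dots,m_k)$ solves the system. □
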